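\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{qns}[thm]{Question}

\newcommand{\cW}{\mathcal{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}

\title[Inhomogeneous random hypergraphs]{Loose Hamilton cycles and perfect matchings in inhomogeneous random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A hypergraphon $\cW$ generates a random $k$-uniform hypergraph $H_n$ on $n$ vertices for every $n$.
For each $k\ge3$, we determine exactly which hypergraphons yield a loose Hamilton cycle with probability tending to one.
This extends a theorem of Garbe, Hladk\'y and Piga from graphs to all uniformities.
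We also solve the corresponding problem for perfect matchings.
When divisibility is the only obstruction, we show that the probability of a perfect matching tends to $k/|\Gamma|$, where $\Gamma$ is a finite abelian group defined by~$\cW$.
We assume no continuity, no lower bound on the degrees and no independence between edges.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{$k$-graph} is a hypergraph whose edges all have $k$ vertices.
A \emph{perfect matching} is a set of edges that partitions the vertex set.
A \emph{loose Hamilton cycle} is a cyclic sequence of edges covering all vertices, in which consecutive edges share exactly one vertex and all other pairs of edges are disjoint.
On $n$ vertices these structures require $k\mid n$ and $(k-1)\mid n$ respectively.
When we discuss the probability that one of them exists, $n$ runs through the corresponding multiples.

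Let $\xi_S$ be independent uniform variables in $[0,1]$, one for each non-empty set $S\subseteq\mathbb N$ of size at most~$k$.
A \emph{hypergraphon} is a Borel set $\cW\subseteq[0,1]^{2^{[k]}\setminus\{\emptyset\}}$ that is invariant under permutations of~$[k]$.
It defines a random $k$-graph $H$ on $\mathbb N$, in which $\{v_1,\dots,v_k\}$ is an edge if $(\xi_{\{v_i:i\in J\}})_{\emptyset\ne J\subseteq[k]}\in\cW$.
We write $H_n$ for the subgraph induced by~$[n]$.
Hypergraphons are the limits of dense $k$-graphs~\cite{ES}.
By the Aldous--Hoover theorem (see~\cite{Kal}), they generate precisely the exchangeable random $k$-graphs in which disjoint vertex sets induce independent subgraphs.
The \emph{type} of a vertex $v$ is $x_v=\xi_{\{v\}}$.
Let $W(y_1,\dots,y_k)$ be the probability that $k$ vertices of types $y_1,\dots,y_k$ form an edge, let $E=\{y\in[0,1]^k:W(y)>0\}$, and let $\mu$ be Lebesgue measure.
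We abbreviate `with probability tending to one' to a.a.s.

For $k=2$ this model is the random graph $G(n,W)$ sampled from the graphon~$W$.
Hladk\'y, Hu and Piguet~\cite{HHP} found its tiling numbers up to an error of~$o(n)$.
Recently, Garbe, Hladk\'y and Piga~\cite{GHP} characterised the graphons for which $G(n,W)$ is a.a.s.\ Hamiltonian.
The graphon has to be connected, have few points of small degree, and avoid an obstruction to fractional matchings that they call a peninsula.

For $k\ge3$, the thresholds for perfect matchings and loose Hamilton cycles in the binomial random $k$-graph were studied by Johansson, Kahn and Vu~\cite{JKV} and by Dudek and Frieze~\cite{DF}.
For dense deterministic $k$-graphs, Keevash and Mycroft~\cite{KM} and Lang~\cite{Lang} obtained perfect matchings from the robust absence of space, divisibility and covering obstructions.
These are sufficient conditions, and they put every vertex in a positive proportion of the possible edges.
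A general hypergraphon has no such uniformity, because types of arbitrarily small degree may occur at infinitely many scales.
To our knowledge, no analogue of the characterisation in~\cite{GHP} was known for any $k\ge3$.
In this paper we give one, both for loose Hamilton cycles and for perfect matchings.

We need four definitions.
Let $\tau(x)$ be the least $m$ such that, given $x_1=x$, the vertex $1$ lies in an edge of $H_{m+1}$ with probability at least $1/2$.
If there is no such $m$, put $\tau(x)=\infty$.
We say that $\cW$ has a \emph{light tail} if
\[
\mu(\tau>t)=o(1/t)\qquad\text{as }t\to\infty.
\]
For graphs, $\tau(x)$ has the order of the reciprocal of the degree of $x$, and this is the degree condition of~\cite{GHP}.
We call $\cW$ \emph{connected} if there is no set $X$ with $0<\mu(X)<1$ such that almost every $y\in E$ has all or none of its coordinates in~$X$.
Given $\ba=(a_1,\dots,a_k)$, an \emph{$\ba$-barrier} is a non-zero function $f\in L^1[0,1]$ such that
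\[
\int f\le0\qquad\text{and}\qquad \sum_{i=1}^ka_if(y_i)\ge0\quad\text{for almost every }y\in E.
\]
It is a \emph{matching barrier} if $\ba=(1,\dots,1)$ and a \emph{cycle barrier} if $\ba=(\frac12,1,\dots,1,\frac12)$.
Finally, $\Gamma$ is the group of measurable functions $\phi:[0,1]\to\mathbb R/\mathbb Z$, taken up to null sets, such that $\phi(y_1)+\dots+\phi(y_k)=0$ for almost every $y\in E$.
These notions give necessary conditions.

\begin{prp}\label{prp:nec}
If $H_n$ a.a.s.\ has a loose Hamilton cycle, then $\cW$ is connected, has a light tail and has no cycle barrier.
If $H_n$ a.a.s.\ has a perfect matching, then $\cW$ has a light tail and no matching barrier, and every element of $\Gamma$ is constant.
\end{prp}

Our main results say that there are no other obstructions.

\begin{thm}\label{thm:cycle}
Let $k\ge3$.
Then $H_n$ a.a.s.\ has a loose Hamilton cycle if and only if $\cW$ is connected, has a light tail and has no cycle barrier.
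\end{thm}

\begin{thm}\label{thm:matching}
Let $k\ge2$, and suppose that $\cW$ has a light tail and no matching barrier.
Then $\Gamma$ is finite, $H_n$ a.a.s.\ has a matching that misses fewer than $|\Gamma|$ vertices, and
\[
\PP(H_n\text{ has a perfect matching})\to k/|\Gamma|.
\]
Consequently, an arbitrary hypergraphon a.a.s.\ yields a perfect matching if and only if it has a light tail and no matching barrier, and every element of $\Gamma$ is constant.
\end{thm}

Both proofs follow the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}.
Our absorbers are built from the connectors of Lo and Markstr\"om~\cite{LM1,LM2}.
For matchings we combine these with a lattice of edge vectors and its quotient group, as in Keevash, Knox and Mycroft~\cite{KKM} and Han~\cite{Han}.
After setting an absorber aside, we cover the vertices with large $\tau$ greedily.
The main step, Lemma~\ref{lma:frac}, shows that what remains has an exact fractional solution, however this greedy step was carried out.
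Treating vertices of small degree first and taking weak limits of fractional covers are ideas from~\cite{GHP}, and the latter also appears in~\cite{HHP}.
For graphs the covers may be taken half-integral.
For $k\ge3$ the only barriers can be unbounded (see Section~\ref{sec:closing}), and we use the light tail to prove uniform integrability instead.
Finally, we round the fractional solution and absorb the uncovered vertices.

\section{Notation and preliminaries}\label{sec:prelim}

We write $[t]=\{1,\dots,\lfloor t\rfloor\}$, $S+v=S\cup\{v\}$ and $t_\pm=\max\{\pm t,0\}$.
All sets and functions on $[0,1]$ are Borel, and $\ba$ is always one of the two vectors above.
A \emph{loose path} is a sequence of edges in which consecutive edges share exactly one vertex and all other pairs are disjoint.
It comes with two distinct \emph{ends}, which are vertices of degree one in its first and last edge.
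For $t>0$ put
\[
\theta(t)=\sup_{s\ge t}s\,\mu(\tau\ge s).
\]
If the tail is light, then $\tau$ is finite almost everywhere, and $\theta$ is bounded and decreases to~$0$.

We use three simple properties of the model.
First, given the types, sets that pairwise share at most one vertex induce independent subgraphs.
Second, a statement that holds for almost every $y\in E$ almost surely holds for the types of every edge of $H$, in every order.
Third, let $D$ be a finite vertex set.
Given $(\xi_S)_{S\subseteq D}$, the links on $D$ of the other vertices are independent and identically distributed, and take finitely many values.
So, almost surely, every link that occurs does so infinitely often.
Copying one vertex at a time, we see that almost surely
\begin{equation}\label{eq:twins}
\parbox{0.85\textwidth}{for every edge $\{v_1,\dots,v_k\}$ of $H$ there are $k$ further vertices $v_1',\dots,v_k'$ such that every transversal of $\{v_1,v_1'\},\dots,\{v_k,v_k'\}$ is an edge.}
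\end{equation}

A light tail forces small sets of types to expand.

\begin{prp}\label{prp:expand}
Suppose that $\cW$ has a light tail.
For every $\eps>0$ there is $\beta>0$ with the following property.
If $\mu(Y)\le\beta$, and almost every $y\in E$ with $y_1\in X$ has $y_i\in Y$ for some $i\ge2$, then $\mu(X)\le\eps\mu(Y)$.
\end{prp}

\begin{proof}
For almost every $x\in X$, a vertex of type $x$ lies in an edge of $H_{m+1}$ with probability at most $m\mu(Y)$.
Hence $\tau(x)\mu(Y)\ge1/2$.
If $\mu(Y)=0$, it follows that $\mu(X)=0$.
Otherwise $\mu(X)\le2\theta\big(1/(2\mu(Y))\big)\mu(Y)$.
\end{proof}

Let $e(S_1,\dots,S_k)$ be the number of tuples in $S_1\times\dots\times S_k$ that form an edge.
The \emph{empirical measure} of $S\subseteq[n]$ is $\frac1n\sum_{v\in S}\delta_{x_v}$.

\begin{lma}\label{lma:typical}
Almost surely the following statements hold.
\begin{itemize}
\item[(a)] Suppose that, along some sequence $n\to\infty$, the empirical measures of sets $S_1,\dots,S_k\subseteq[n]$ converge weakly.
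Then the limits have densities $g_i:[0,1]\to[0,1]$, and
$n^{-k}e(S_1,\dots,S_k)\to\int W(y)\prod_ig_i(y_i)\,dy$.
\item[(b)] For each $s\in\mathbb N$ and all large $n$, if $v\in[n]$ has $\tau(x_v)\le s$, and $D\subseteq[n]\setminus\{v\}$ has $|D|\le n/(4s)$, then more than $n^{k-1}/(10s^{k-1})$ edges of $H_n$ contain $v$ and avoid~$D$.
\item[(c)] For each $s\in\mathbb N$ and all large $n$, at most $(\mu(\tau>s)+s^{-2})n$ vertices $v\in[n]$ have $\tau(x_v)>s$.
\end{itemize}
\end{lma}

\begin{proof}
The strong law of large numbers gives (c).
It also shows that the empirical measure of $[n]$ tends to $\mu$, which gives the first assertion of~(a).

Colour the $k$-subsets of $[n]$ greedily with at most $k^2n^{k-2}$ colours, so that sets of the same colour share at most one vertex.
Each colour class has at most $n^2$ members.
Fix $S_1,\dots,S_k$, condition on the types, and consider
\begin{equation}\label{eq:disc}
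e(S_1,\dots,S_k)-\sum W(x_{v_1},\dots,x_{v_k}),
\end{equation}
where the sum is over distinct $v_i\in S_i$.
Each colour contributes a sum of independent centred variables bounded by $k!$.
By Hoeffding's inequality~\cite{Hoe}, this contribution exceeds $n^{7/4}$ in absolute value with probability $\exp(-\Omega(n^{3/2}))$.
There are only $2^{kn}$ choices of the sets.
So, by the Borel--Cantelli lemma, almost surely \eqref{eq:disc} is $o(n^k)$ uniformly in $S_1,\dots,S_k$.

Now take a countable family of continuous functions $W'$ that is dense in $L^1([0,1]^k)$.
By the strong law for $U$-statistics, almost surely for every such $W'$ the average of $|W-W'|$ over the types of $k$ distinct vertices of $[n]$ tends to $\|W-W'\|_1$.
With $W'$ in place of $W$, the normalised sum in~\eqref{eq:disc} tends to $\int W'\prod_i g_i$ by weak convergence.
Letting $W'$ tend to $W$ proves~(a).

For (b), condition on $x_v$, where $\tau(x_v)\le s$.
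Call an $s$-subset $M$ of $[n]\setminus\{v\}$ successful if $v$ lies in an edge inside $M+v$.
This has probability at least $1/2$, independently for disjoint sets.
The proportion of successful sets is the average, over all orderings of $[n]\setminus\{v\}$, of the proportion among $\lfloor(n-1)/s\rfloor$ consecutive disjoint sets.
By convexity, Hoeffding's exponential moment bound applies to this average, so it is below $0.4$ with probability $e^{-\Omega(n/s)}$.
Almost surely, for large $n$, this happens for no~$v$.
A proportion at most $1/4+o(1)$ of the $s$-sets meet $D$, so a proportion at least $0.14$ are successful and avoid~$D$.
Each $(k-1)$-set lies in a proportion at most $(s/(n-1))^{k-1}$ of the $s$-sets, and (b) follows.
\end{proof}

We turn to connectors.
A vertex set is \emph{matched} if it induces a subgraph of $H$ with a perfect matching.
A \emph{frame} is a finite vertex set in which some disjoint pairs are marked.
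It is \emph{filled} if it can be partitioned into loose paths of $H$ whose pairs of ends are exactly the marked pairs.
When we add vertices to a frame, the marked pairs stay the same.

Let $u,v\notin S$.
We call $S$ a \emph{matching connector of length $\ell$} for $u,v$ if $|S|=k\ell-1$ and both $S+u$ and $S+v$ are matched.
We call a frame $S$ with $(2k-1)\ell-1$ vertices and $\ell$ marked pairs a \emph{path connector of length $\ell$} for $u,v$ if both $S+u$ and $S+v$ are filled.
Let $c_\ell(x,z)$ and $c'_\ell(x,z)$ be the probabilities of these two events for a fixed $S$, given $x_u=x$ and $x_v=z$.
Similarly, let $d_\ell(x,z)$ be the probability that $S+u+v$ contains a loose path with ends $u,v$, where $|S|=\ell$.

A bounded symmetric function $K\ge0$ is \emph{irreducible} on $X$ if there is no $Y\subseteq X$ with $0<\mu(Y)<\mu(X)$ such that $K=0$ almost everywhere on $Y\times(X\setminus Y)$.
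Bollob\'as, Janson and Riordan~\cite[Lemma~5.17]{BJR} showed that for every such function $K$ on $[0,1]^2$, irreducible or not, there are at most countably many disjoint sets $\Omega_i$ of positive measure such that $K$ is irreducible on each $\Omega_i$ and vanishes almost everywhere outside $\bigcup_i\Omega_i^2$.
From now on, $(\Omega_i)_{i\in I}$ denotes this family for $K=c_1$.
We call its members \emph{classes}.

\begin{lma}\label{lma:close}
Suppose that $\cW$ has a light tail.
\begin{itemize}
\item[(i)] The classes cover almost all of $[0,1]$, and the measure of $\{c_\ell=0\}\cap\bigcup_i\Omega_i^2$ tends to $0$ as $\ell\to\infty$.
\item[(ii)] If $k\ge3$ and $\cW$ is connected, then the measures of $\{c'_\ell=0\}$ and $\{d_\ell=0\}$ tend to~$0$.
\end{itemize}
\end{lma}

\begin{proof}
Let $K$ be irreducible on $X$.
Put $K^{(1)}=K$ and $K^{(j+1)}(x,z)=\int_XK^{(j)}(x,y)K(y,z)\,dy$.
Let $Y_x$ be the set of $z\in X$ with $K^{(j)}(x,z)>0$ for some~$j$.
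By irreducibility, $\mu(Y_x)>0$ for almost every $x\in X$.
Moreover, $K=0$ almost everywhere on $Y_x\times(X\setminus Y_x)$.
Hence, for almost every $(x,z)\in X^2$, some $K^{(j)}(x,z)$ is positive.

If $S$ is a connector for $u,w$ and $S'$ is one for $w,v$, with no unnecessary common vertices, then $(S\cup S')+w$ is a connector for $u,v$.
Thus $c_j\ge c_1^{(j)}$ and $c'_j\ge(c'_1)^{(j)}$.
A connector can also be lengthened by adding a disjoint edge or, for path connectors, a disjoint loose path with two edges.
So the sets $\{c_\ell>0\}$ and $\{c'_\ell>0\}$ increase with~$\ell$.

Almost surely vertex $1$ lies in an edge of $H$, since $\tau(x_1)<\infty$.
By~\eqref{eq:twins}, it then has a matching connector of length $1$ to some other vertex.
Hence $\int c_1(x,z)\,dz>0$ for almost every $x$, and (i) follows.

In (ii), the function $J(x,z)=\int W(x,z,y_3,\dots,y_k)\,dy$ is irreducible on $[0,1]$, and $d_\ell\ge J^{(j)}$ for $\ell\ge jk$.
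It remains to show that $c'_1$ is irreducible on $[0,1]$.
Let $0<\mu(Y)<1$.
By connectedness, almost surely some edge $\{v_1,\dots,v_k\}$ has $x_{v_1}\in Y$ and $x_{v_2}\notin Y$.
Apply~\eqref{eq:twins}.
The edge $\{v_1',\dots,v_k'\}$ forms a loose path with ends $v_3,v_3'$ together with either of
\[
\{v_1,v_2',v_3,\dots,v_k\}\qquad\text{and}\qquad\{v_1',v_2,v_3,\dots,v_k\}.
\]
So $v_1,v_2$ have a path connector of length~$1$.
Therefore $c_1'$ does not vanish almost everywhere on $Y\times([0,1]\setminus Y)$.
\end{proof}

Suppose that the tail is light, and consider the free abelian group with basis $(\mathbf u_i)_{i\in I}$.
The \emph{index vector} of a finite vertex set counts its vertices with types in each class.
We call $\mathbf u_{i_1}+\dots+\mathbf u_{i_k}$ an \emph{edge vector} if $W$ has positive integral over $\Omega_{i_1}\times\dots\times\Omega_{i_k}$.
Let $Q$ be the quotient by the subgroup that the edge vectors generate, and let $\rho(U)\in Q$ be the image of the index vector of~$U$.
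Almost surely $\rho(U)=0$ for every matched set~$U$.

\begin{prp}\label{prp:dual}
If $\cW$ has a light tail, then every $\phi\in\Gamma$ is constant on each class, and $\Gamma\cong\operatorname{Hom}(Q,\mathbb R/\mathbb Z)$.
\end{prp}

\begin{proof}
Almost surely $\phi(x_u)=\phi(x_v)$ whenever $S+u$ and $S+v$ are both edges.
So $c_1=0$ almost everywhere on $\{(x,z):\phi(x)\ne\phi(z)\}$, and irreducibility makes $\phi$ constant on each class.
A function that is constant on each class lies in $\Gamma$ exactly when the homomorphism it defines vanishes on all edge vectors.
\end{proof}

\begin{lma}[Absorbing lemma]\label{lma:absorb}
Suppose that $\cW$ has a light tail and let $0<\alpha<1$.
In each of the following cases there are $\gamma>0$ and a set $\Omega^*$ with $\mu(\Omega^*)>1-\alpha$ for which the conclusion holds a.a.s.
Here $U$ ranges over all subsets of $[n]\setminus A$ of size at most $\gamma n$ with types in~$\Omega^*$.
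\begin{itemize}
\item[(i)] If $Q$ is finite, there is a matched set $A\subseteq[\alpha n]$ such that every $H[A\cup U]$ has a matching missing fewer than $|Q|$ vertices, and $A\cup U$ is matched whenever $\rho(U)=0$.
\item[(ii)] If $k\ge3$ and $\cW$ is connected, there is a filled frame $A\subseteq[\alpha n]$ such that $A\cup U$ is filled whenever $k-1$ divides~$|U|$.
\end{itemize}
\end{lma}

\begin{proof}
We will absorb sets $T$ belonging to finitely many \emph{patterns}.
For each pattern we first define a \emph{core} and an event $\mathcal E$ that depends only on the variables inside the core.

In case (i), choose finitely many classes whose union $\Omega^0$ has measure greater than $1-\alpha/2$, and put $\Delta=\bigcup_{i\in I}\Omega_i^2$.
A pattern is the index vector $\mathbf t$ of a set $T$ with types in $\Omega^0$, $1\le|T|\le|Q|$ and $\rho(T)=0$.
Fix edge vectors with
\[
\mathbf t+\mathbf e_1+\dots+\mathbf e_r=\mathbf e_1'+\dots+\mathbf e'_s.
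\]
The core consists of a union $P$ of $r$ disjoint $k$-sets and a union $P'$ of $s$ further disjoint $k$-sets.
We assign classes to their vertices according to these edge vectors.
Let $\mathcal E$ be the event that all $r+s$ sets are edges and all types lie in the assigned classes.
For a set $T$ of this pattern, choose a bijection $u\mapsto u'$ from $T\cup P$ to $P'$ that respects classes.

In case (ii), put $\Omega^0=[0,1]$ and $\Delta=[0,1]^2$.
There is one pattern, to which every $(k-1)$-set $T$ belongs.
The core consists of a $k$-set $P_0$ with one marked pair and a disjoint $(k-1)$-set~$P'$.
Let $\mathcal E$ be the event that $P_0$ and $P_0\cup P'$ are both filled.
It has positive probability by~\eqref{eq:twins}: take $P_0=\{v_1,\dots,v_k\}$ with marked pair $v_1,v_2$, and fill the larger frame with
\[
\{v_1,v_2',v_3,v_4,\dots,v_k\}\qquad\text{and}\qquad\{v_1',v_2,v_3,v_4',\dots,v_k'\}.
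\]
Put $P=\emptyset$ and choose any bijection $u\mapsto u'$ from $T$ to~$P'$.

From here on we treat both cases together, reading $c'_\ell$ for $c_\ell$ in case~(ii).
Let $p>0$ be the minimum of $\PP(\mathcal E)$ and let $h$ be the maximum of $|P'|$ over the patterns.
Put $\delta=p/(2h)$.
By Lemma~\ref{lma:close}, there are $\ell$ and $\eta>0$ such that $N=\Delta\cap\{c_\ell<\eta\}$ has measure less than $\alpha\delta/2$.
Let $\Omega^*$ consist of those $x\in\Omega^0$ with $\mu\{z:(x,z)\in N\}\le\delta$.
By Markov's inequality, $\mu(\Omega^*)>1-\alpha$.

A \emph{block} $D$ is a core together with disjoint sets $S_{u'}$ for $u'\in P'$, each having the size and marked pairs of a connector of length~$\ell$.
Let $T$ be disjoint from $D$, have the appropriate pattern and have types in~$\Omega^*$.
We say that $D$ \emph{works} for $T$ if $\mathcal E$ holds and each $S_{u'}$ is a connector for $u,u'$.
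Then $D$ and $D\cup T$ are both matched in case (i) and both filled in case~(ii).
Indeed, for $D$ we use the sets $S_{u'}+u'$ together with $P$ or $P_0$ respectively.
For $D\cup T$ we use the sets $S_{u'}+u$ together with $P'$ or $P_0\cup P'$.

Condition on the types of~$T$.
Each pair $(x_u,x_{u'})$ lies in $N$ with probability at most~$\delta$.
So with probability at least $p/2$, the event $\mathcal E$ holds and all these pairs lie in $\Delta\setminus N$.
Given also the variables inside the core, the connector events are independent.
Hence $D$ works for $T$ with probability at least $\lambda=p\eta^h/2$.
Given the types of $T$, these events are independent for disjoint blocks.

For a small constant $\beta>0$, reserve $\lfloor\beta n\rfloor$ blocks for each pattern, all disjoint and inside $[\alpha n]$.
Put $\gamma=\lambda\beta/2$.
There are polynomially many sets $T$, and each meets a bounded number of blocks.
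By Chernoff's bound, a.a.s.\ at least $\gamma n$ blocks work for every~$T$.
Let $A$ be the union of the reserved blocks that are matched in case (i), or filled in case~(ii).

In case (ii), split $U$ into $(k-1)$-sets and absorb each one with a different block.
In case (i), recall that any $|Q|$ elements of $Q$ contain a non-empty subsequence with sum zero.
So $U$ splits into sets that belong to patterns and a remainder of size less than $|Q|$.
If $\rho(U)=0$, the remainder is empty or itself belongs to a pattern.
Again we use a different block for each set.
\end{proof}

\section{Necessity of the conditions}\label{sec:nec}

The only delicate point in this section is a barrier with mean zero and infinite variance, to which the central limit theorem does not apply.

\begin{proof}[Proof of Proposition~\ref{prp:nec}]
We may take $n$ to be a multiple of $k(k-1)$.
If $\cW$ is not connected, then $H_n$ is a.a.s.\ disconnected.
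If $\phi\in\Gamma$ is not constant, then
\[
\EE\exp\Big(2\pi i\sum_{v\in[n]}\phi(x_v)\Big)=\Big(\int e^{2\pi i\phi}\Big)^n\to0.
\]
A perfect matching forces $\sum_v\phi(x_v)=0$, so it exists with probability at most $1/2+o(1)$.

Suppose that the tail is not light.
Then there is $0<c\le1/4$ such that $\mu(\tau>t)\ge c/t$ for arbitrarily large~$t$.
For such a $t$, choose $X\subseteq\{\tau>t\}$ of measure $c/t$ and $n\in[t/2,t]$.
Given $x_v\in X$, the vertex $v$ is isolated in $H_n$ with probability at least $1/2$, and another vertex has its type in $X$ with probability at most $1/4$.
The events that $v$ is isolated and is the only vertex with type in $X$ are disjoint for different~$v$.
So $H_n$ has an isolated vertex with probability at least $c/8$.

Finally, suppose that the tail is light and that $f$ is a barrier of the relevant kind.
Sum the barrier inequality over the edges of a perfect matching or a loose Hamilton cycle.
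In the second case, list the two vertices of degree two first and last in each edge.
In both cases we get $\sum_vf(x_v)\ge0$.
It therefore suffices to show that $\PP(\sum_vf(x_v)<0)$ does not tend to~$0$.
This is clear if $\int f<0$, so assume that $\int f=0$.
By Proposition~\ref{prp:expand},
\begin{equation}\label{eq:tails}
\mu(f<-2kt)\le\mu(f>t)/(2k)\qquad\text{for all large }t.
\end{equation}
If $f$ is essentially bounded above, then it is essentially bounded, and we are done by the central limit theorem.

Otherwise, take a large $T$, put $\beta=\mu(f>T)>0$, and choose $n\in[1/\beta,2/\beta]$.
Let $g=\max\{-2kT,\min\{f,T\}\}$.
By~\eqref{eq:tails},
\[
\int g=2k\int_T^\infty\mu(f<-2kt)\,dt-\int_T^\infty\mu(f>t)\,dt\le0.
\]
Hence the variance $\sigma^2$ of $g$ is at least $\beta T^2\ge T^2/n$.
Put $Z=\sum_v\big(g(x_v)-\int g\big)$.
Since $|g-\int g|\le3kT$, we have
\[
\EE Z^4\le9k^2T^2n\sigma^2+3n^2\sigma^4\le(9k^2+3)(\EE Z^2)^2.
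\]
H\"older's inequality gives $(\EE|Z|)^2\ge(\EE Z^2)^3/\EE Z^4$.
The Cauchy--Schwarz inequality gives $(\EE|Z|)^2=4(\EE Z_-)^2\le4\,\EE Z^2\,\PP(Z<0)$.
Thus $\PP(Z<0)\ge1/(36k^2+12)$.

Also, $f(x_v)\le T$ for all $v\in[n]$ with probability $(1-\beta)^n\ge1/16$.
This event and $\{Z<0\}$ are both decreasing in the independent variables $f(x_v)$.
By Harris's inequality~\cite{Har}, they occur together with probability at least $1/(16(36k^2+12))$.
When they do, $\sum_vf(x_v)\le\sum_vg(x_v)<0$.
As $n\to\infty$ with $T$, the proof is complete.
\end{proof}

\section{Sufficiency of the conditions}\label{sec:suff}

We first show that every small vertex set can be covered greedily.
Let $V_2=[n]\setminus[n/2]$.
For $v\in[n]$, let $\nu(v)$ be the largest number of edges inside $V_2+v$ that contain $v$ and are otherwise disjoint.

\begin{lma}\label{lma:cover}
If $\cW$ has a light tail, then there is $c>0$ such that a.a.s.\ every set $B\subseteq[n]$ with $|B|\le cn$ has an ordering $v_1,v_2,\dots$ in which $\nu(v_s)\ge2ks$ for all~$s$.
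\end{lma}

\begin{proof}
Condition on $x_v$ and write $\tau=\tau(x_v)$.
If $\tau\le n/12$, then $V_2\setminus\{v\}$ contains at least $n/(3\tau)$ disjoint sets of size~$\tau$.
Each of them independently supplies an edge at $v$ with probability at least $1/2$.
By Chernoff's bound, $\nu(v)<n/(12\tau)$ with probability at most $2e^{-n/(48\tau)}$.
This bound is trivial if $\tau>n/12$.
The probability that $\nu(v)<n/(12\tau(x_v))$ for some $v$ is therefore at most
\[
2n\int_0^\infty\mu\Big(\tau\ge\frac n{48u}\Big)e^{-u}\,du\le96\int_0^\infty\theta\Big(\frac n{48u}\Big)ue^{-u}\,du=o(1).
\]
So a.a.s., for all $v$ and $s$, the inequality $\nu(v)<2ks$ implies $\tau(x_v)>n/(24ks)$.

The probability that at least $s$ vertices satisfy the last inequality is at most
\[
\binom ns\mu\Big(\tau>\frac n{24ks}\Big)^s\le\Big(24ek\,\theta\Big(\frac n{24ks}\Big)\Big)^s.
\]
Choose $c$ with $24ek\,\theta(1/(24kc))\le1/2$.
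By dominated convergence, the sum of these bounds over $1\le s\le cn$ tends to~$0$.
Thus a.a.s., for every such $s$, fewer than $s$ vertices have $\nu(v)<2ks$.
Now order $B$ by increasing~$\nu$.
\end{proof}

A \emph{perfect $\ba$-weighting} of a $k$-graph assigns a weight $w(\mathbf v)\ge0$ to each ordered edge $\mathbf v=(v_1,\dots,v_k)$ so that
\[
\sum_{i=1}^k\ \sum_{\mathbf v:\,v_i=v}a_iw(\mathbf v)=1\qquad\text{for every vertex }v.
\]
Such a weighting can be rounded by a standard argument, provided that its weights are small.

\begin{lma}\label{lma:round}
Let $C,\gamma>0$, and let $F$ be the complete $k$-partite $k$-graph with parts of positive integer sizes $La_1,\dots,La_k$.
Let $n$ be large.
Suppose that a $k$-graph $G$ with between $n/2$ and $n$ vertices has a perfect $\ba$-weighting with all weights at most $C/n^{k-1}$.
Then $G$ contains disjoint copies of $F$ that miss at most $\gamma n$ vertices.
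\end{lma}

\begin{proof}
Let $\eps>0$ be small.
The weak regularity lemma~\cite{Chu} partitions all but at most $\eps n$ vertices into $t$ equal clusters, where $t\ge1/\eps$ is bounded, so that all but $\eps t^k$ ordered $k$-tuples of distinct clusters are $\eps$-regular.
This means that passing to subsets of relative size at least $\eps$ changes the density by at most~$\eps$.
Call a tuple of clusters useful if it is $\eps$-regular with density at least $2\eps$.
Only $O(\eps n^k)$ ordered edges do not lie in a useful tuple, so their total weight is $O(C\eps n)$.

For each useful tuple $\mathbf i$, let $w_{\mathbf i}$ be the total weight of its ordered edges.
We greedily choose $\lfloor(1-\eps)w_{\mathbf i}/L\rfloor$ copies of $F$ whose $j$th part lies in the $j$th cluster of~$\mathbf i$.
Altogether this uses at most a proportion $1-\eps$ of any cluster.
So at each step the unused parts of a useful tuple have density at least~$\eps$.
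They contain the next copy by Erd\H os's theorem~\cite{Erd} that large $k$-partite $k$-graphs of positive density contain every fixed complete $k$-partite $k$-graph.
In the end $O((C+1)\eps n)+O(1)\le\gamma n$ vertices are uncovered.
\end{proof}

The weightings come from the following lemma, whose proof we postpone to Section~\ref{sec:frac}.

\begin{lma}\label{lma:frac}
Suppose that $\cW$ has a light tail and no $\ba$-barrier.
Almost surely the following holds for all large $m$ and all $n$ that are large in terms of~$m$.
If $R\subseteq[n]$ has size at most $n/(8m)$ and contains every $v\in[n]$ with $\tau(x_v)>m$, then $H_n-R$ has a perfect $\ba$-weighting with all weights at most $20(m/n)^{k-1}$.
\end{lma}

Its first consequence is that there are only finitely many divisibility constraints.

\begin{lma}\label{lma:finite}
If $\cW$ has a light tail and no matching barrier, then $|Q|=|\Gamma|<\infty$.
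\end{lma}

\begin{proof}
By Proposition~\ref{prp:dual}, $\Gamma$ is a closed subgroup of the compact metrisable group $(\mathbb R/\mathbb Z)^I$.
Suppose that it is infinite.
Then it contains non-zero elements $\phi_j$ that tend to $0$ on every class.
Let $f_j$ be the lift of $\phi_j$ to $(-1/2,1/2]$, and put $X_{m,j}=\{\tau>m\}\cup\{|f_j|\ge1/k\}$.
Fix an outcome for which Lemma~\ref{lma:frac} holds, every $\phi_j$ sums to zero on every edge, and the strong law holds for all the sets $X_{m,j}$ and $\{f_j\ne0\}\setminus X_{m,j}$.

Choose $m$ large and then $j$ large, so that $\mu(X_{m,j})<1/(10m)$.
For large $n$, the set $R$ of vertices of $[n]$ with types in $X_{m,j}$ satisfies $|R|+1\le n/(8m)$.
On an edge of $H_n-R$, the sum of $f_j$ is an integer of absolute value less than $1$, so it is~$0$.
A perfect weighting of $H_n-R$ now shows that $\sum_{u\in[n]\setminus R}f_j(x_u)=0$.
The same holds with $R+v$ in place of $R$, so $f_j(x_v)=0$ for all $v\in[n]\setminus R$.

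It follows that $Y=\{\phi_j\ne0\}$ has measure less than $1/(10m)$.
Almost no $y\in E$ has exactly one coordinate in~$Y$.
Since $m$ is large, Proposition~\ref{prp:expand} with $X=Y$ gives $\mu(Y)\le\mu(Y)/2$.
This contradicts $\phi_j\ne0$, so $\Gamma$ is finite.
Homomorphisms to $\mathbb R/\mathbb Z$ separate the elements of $Q$, so $Q$ is finite too and has the same order.
\end{proof}

Both proofs below use the same choice of constants.
Let $\eps>0$ be arbitrary and let $c$ be given by Lemma~\ref{lma:cover}.
Choose $m$ so large that
\[
\alpha=\frac1{128km}\qquad\text{satisfies}\qquad\mu(\tau>m)<\alpha\le c/3,
\]
and that for all large $n$ the conclusion of Lemma~\ref{lma:frac} holds for this $m$ with probability at least $1-\eps$.
We assume this conclusion, together with finitely many events that hold a.a.s.

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
By Lemma~\ref{lma:finite}, we may take $\Omega^*$, $\gamma$ and $A$ from Lemma~\ref{lma:absorb}(i).
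Let $B$ consist of the vertices $v\in[n]\setminus A$ with $\tau(x_v)>m$ or $x_v\notin\Omega^*$.
A.a.s.\ $|B|\le2\alpha n$.
Process $B$ in the order given by Lemma~\ref{lma:cover}.
If $v_s$ is not yet covered, choose an edge inside $V_2+v_s$ that contains $v_s$ and avoids the at most $k(s-1)$ vertices used so far.
This gives a matching $M$ that covers $B$ and avoids~$A$.

The set $R=A\cup V(M)$ has size at most $(2k+1)\alpha n\le n/(8m)$.
By Lemma~\ref{lma:frac} and Lemma~\ref{lma:round} with $L=1$, there is a matching in $H_n-R$ that misses a set $U$ of at most $\gamma n$ vertices.
These vertices have types in $\Omega^*$, and $\rho(U)=\rho([n])$ because $[n]\setminus U$ is matched.
By the choice of $A$, there is a matching in $H_n$ that misses fewer than $|Q|=|\Gamma|$ vertices, and there is a perfect matching if $\rho([n])=0$.

Since $\eps$ was arbitrary, the probability of a perfect matching differs by $o(1)$ from
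\[
\PP\big(\rho([n])=0\big)=\frac1{|\Gamma|}\sum_{\phi\in\Gamma}\Big(\int e^{2\pi i\phi}\Big)^n.
\]
The terms with non-constant $\phi$ tend to~$0$.
The constant elements of $\Gamma$ are the $k$ multiples of $1/k$, and each contributes $1$ when $k\mid n$.
So the limit is $k/|\Gamma|$.
The last assertion now follows from Proposition~\ref{prp:nec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
By Proposition~\ref{prp:nec}, only sufficiency remains.

\emph{Step 1: an absorber and a reservoir.}
By Lemma~\ref{lma:close}, there are $\ell$ and $\eta>0$ such that $\{d_\ell<\eta\}$ has measure less than $\alpha/4$.
Let $\Omega'$ be the set of $x$ with $\mu\{z:d_\ell(x,z)<\eta\}\le1/4$, so that $\mu(\Omega')>1-\alpha$.
Apply Lemma~\ref{lma:absorb}(ii) with $\min\{\alpha,\eta^2/(8\ell+4)\}$ in place of $\alpha$ to obtain $\Omega^*$, $\gamma$ and~$A$.
We may assume that $\gamma\le\alpha$.

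Let $u,v$ have types in $\Omega'$, and let $S$ be a set of $2\ell+1$ other vertices.
With probability at least $1/2$, a fixed vertex $w\in S$ has $d_\ell(x_u,x_w)\ge\eta$ and $d_\ell(x_v,x_w)\ge\eta$.
Use one half of $S\setminus\{w\}$ to join $u$ to $w$ and the other half to join $w$ to~$v$.
We see that with probability at least $\eta^2/2-\eta^2/4$, all types in $S$ lie in $\Omega^*$ and $u,v$ are joined in this way by a loose path through~$S$.
Given $x_u$ and $x_v$, these events are independent for disjoint sets~$S$.

Reserve $\lfloor\gamma n/(4\ell+2)\rfloor$ disjoint sets $S$ in $[2\alpha n]\setminus[\alpha n]$, and let $Z$ be the union of those whose types all lie in~$\Omega^*$.
Then $|Z|\le\gamma n/2$.
By Chernoff's bound, there is a constant $\zeta>0$ such that a.a.s.\ any two vertices with types in $\Omega'$ can be joined through each of at least $\zeta n$ of the sets making up~$Z$.

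\emph{Step 2: covering the exceptional vertices.}
Call $v$ \emph{good} if $\tau(x_v)\le m$ and $x_v\in\Omega'\cap\Omega^*$.
Let $B$ be the set of vertices of $[n]\setminus Z$ that are not good.
A.a.s.\ $|B|\le3\alpha n$.
Start with a system of paths that fills $A$, and process $B$ in the order given by Lemma~\ref{lma:cover}, adding at most two edges at each step.
At step $s$, the edges added so far contain at most $2k(s-1)$ vertices.
So there are two edges that meet only in $v_s$ and whose other vertices are unused vertices of~$V_2$.
If $v_s$ lies on no path, take these two edges as a new path.
If $v_s$ is an end of a path, extend that path by one of them.
Otherwise do nothing.
From then on $v_s$ is covered and is not an end.
We obtain at most $4\alpha n$ disjoint paths that cover $A\cup B$, avoid $Z$ and have good ends.

\emph{Step 3: reducing the number of paths.}
There may be too many paths to join through $Z$, so we first merge them directly.
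Put $\delta=1/(20m^{k-1})$.
While there are more than $1/\delta$ paths, we will merge two of them using two new edges.
Throughout this process, the union $R$ of $Z$ and the paths satisfies
\[
|R|\le2\alpha n+6k\alpha n+8k\alpha n\le n/(8m).
\]
By Lemma~\ref{lma:typical}(b), each end $v$ lies in at least $2\delta n^{k-1}$ edges that avoid $R\setminus\{v\}$.
So there are at least $\delta n$ vertices $z\notin R$ that each lie in at least $\delta n^{k-2}$ of these edges.
As there are more than $1/\delta$ paths, ends $u,v$ of two different paths have such a vertex $z$ in common.
Choose one of the edges through $u$ and $z$.
Only $O(n^{k-3})$ of the edges through $v$ and $z$ meet it in a vertex other than $z$, so the two paths can be merged.
We finish with at most $1/\delta$ paths, all with good ends.

\emph{Step 4: closing the cycle.}
Every vertex outside $R$ is good, so Lemma~\ref{lma:frac} applies with $\ba=(\frac12,1,\dots,1,\frac12)$.
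Take an even $L>\max\{4k/\gamma,2/\zeta\}$.
By Lemma~\ref{lma:round}, all but $\gamma n/4$ vertices of $H_n-R$ are covered by at most $n/L$ disjoint complete $k$-partite $k$-graphs with parts of sizes $L/2,L,\dots,L,L/2$.
Each of them contains a loose path with $L-1$ edges, whose ends and vertices of degree two alternate between the two small parts.
This path misses only $k-2$ vertices.

We now have fewer than $\zeta n$ paths in total, all with good ends.
Join them cyclically, each time through a different one of the sets making up~$Z$.
The resulting loose cycle misses a set $U$ with
\[
|U|\le\gamma n/4+kn/L+|Z|\le\gamma n.
\]
All types in $U$ lie in~$\Omega^*$.
Also $k-1$ divides $|U|$, because it divides both $n$ and the order of the cycle.
So $A\cup U$ is filled.
Replacing the paths that fill $A$ by those that fill $A\cup U$ gives a loose Hamilton cycle.
Since $\eps$ was arbitrary, the theorem follows.
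\end{proof}

\section{Proof of Lemma~\ref{lma:frac}}\label{sec:frac}

The proof has three parts.
A failure of the lemma gives functions on the vertices that are approximate barriers.
We show that their negative parts are uniformly integrable, and then extract a barrier in the limit.

Fix an outcome that satisfies Lemma~\ref{lma:typical}, and suppose that Lemma~\ref{lma:frac} fails for it.
Then for infinitely many $m$ there is a counterexample $R\subseteq[n]$, where $n=n(m)\ge m$ is so large that parts (b) and (c) of Lemma~\ref{lma:typical} hold for all $s\le m$.
Put $\kappa=20(m/n)^{k-1}$ and $V=[n]\setminus R$.
For a function $f$ on the vertices and an ordered edge $\mathbf v$, write $f(\mathbf v)=\sum_ia_if(v_i)$.
Call $\mathbf v$ \emph{negative} if $f(\mathbf v)<0$.

The vectors of total vertex weights that arise from edge weights in $[0,\kappa]$ form a compact convex subset of $\mathbb R^V$.
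It does not contain the all-ones vector.
By separation, there is $f:V\to\mathbb R$ for which
\[
\Phi(f)=\sum_{v\in V}f(v)+\kappa\sum_{\mathbf v}f(\mathbf v)_-<0,
\]
where $\mathbf v$ runs over the ordered edges of $H_n-R$.
Choose $f$ to minimise $\Phi$ on $[-1,1]^V$, so that in particular $\sum_vf(v)<0$.
If $f(v)<0$, then increasing $f(v)$ slightly cannot decrease~$\Phi$.
Since every $a_i\ge1/2$, it follows that
\begin{equation}\label{eq:few}
\parbox{0.85\textwidth}{each $v$ with $f(v)<0$ lies in at most $2/\kappa=n^{k-1}/(10m^{k-1})$ negative ordered edges of $H_n-R$.}
\end{equation}
Extend $f$ by zero on $R$, and rescale it so that
\begin{equation}\label{eq:norm}
\frac1n\sum_vf(v)_+\le\frac1n\sum_vf(v)_-=1.
\end{equation}
Every negative ordered edge contains a vertex where $f<0$.
By~\eqref{eq:few} and the bound on $|R|$, there are only $o(n^k)$ negative ordered edges in $H_n$ as $m\to\infty$.

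\begin{clm}\label{clm:ui}
For $t\ge16$, put $\omega(t)=16\big(\theta(t/16)+16/t\big)$.
Then
\[
|\{v:f(v)<-2kt\}|\le\omega(t)\,|\{v:f(v)>t\}|.
\]
\end{clm}

\begin{proof}[Proof of claim]
Let $|\{f>t\}|=\beta n$, so that $\beta\le1/t$ by~\eqref{eq:norm}.
Put $s=\min\{m,\lfloor1/(8\beta)\rfloor\}$, with $s=m$ if $\beta=0$.
Then $D=R\cup\{f>t\}$ has size at most $n/(4s)$.

We may assume that some $v$ has $f(v)<-2kt$.
For any such $v$, every edge that contains $v$ and avoids $D$ is negative in every order.
Comparing~\eqref{eq:few} with Lemma~\ref{lma:typical}(b), we get $\tau(x_v)>s$.
On the other hand, $\tau(x_v)\le m$ because $v\notin R$.
Hence $s<m$, and so $s\ge1/(16\beta)\ge t/16$.
By Lemma~\ref{lma:typical}(c), the number of such vertices $v$ is at most
\[
\big(\theta(s)+1/s\big)\,n/s\le\omega(t)\beta n.\qedhere
\]
\end{proof}

Integrating the claim over $t\ge T\ge16$ and using~\eqref{eq:norm}, we obtain
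\[
\frac1n\sum_v\big(f(v)_--2kT\big)_+\le2k\,\omega(T).
\]
The right-hand side does not depend on $m$ and tends to $0$ as $T\to\infty$.
So, for a uniformly random $v\in[n]$, the variables $f(v)_-$ are uniformly integrable as $m$ varies.
By~\eqref{eq:norm}, we may pass to a subsequence along which $f(v)$ converges in distribution to a real random variable~$Y$.
Fatou's lemma and uniform integrability give
\[
\EE Y_+\le1=\EE Y_-.
\]

Pass to a further subsequence along which the empirical measure of $\{v\in[n]:f(v)<t\}$ converges weakly for every rational~$t$.
Let $g_t$ be the density of the limit.
We may choose these densities to be non-decreasing in~$t$.
Define
\[
f_*(x)=\inf\{t\in\mathbb Q:g_t(x)>0\}\in[-\infty,\infty].
\]
For rational $t$ we have $\mu(f_*\le t)\ge\int g_t\ge\PP(Y<t)$.
Thus $f_*$ is stochastically dominated by~$Y$.
In particular $f_*<\infty$ almost everywhere, and
\begin{equation}\label{eq:limit}
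\int(f_*)_+\le1\le\int(f_*)_-.
\end{equation}

Let $t_1,\dots,t_k$ be rationals with $\sum_ia_it_i\le0$.
Every ordered edge with $f(v_i)<t_i$ for all $i$ is negative.
Since there are $o(n^k)$ negative ordered edges, Lemma~\ref{lma:typical}(a) gives $\int W(y)\prod_ig_{t_i}(y_i)\,dy=0$.
But $g_t(x)>0$ whenever $t>f_*(x)$.
As there are only countably many choices of $t_1,\dots,t_k$, we conclude that
\[
\sum_ia_if_*(y_i)\ge0\qquad\text{for almost every }y\in E.
\]
Proposition~\ref{prp:expand} now yields $\mu(f_*<-2kt)\le\mu(f_*>t)$ for all large~$t$.
Since $(f_*)_+$ is integrable, so is $(f_*)_-$.
By~\eqref{eq:limit}, the function $f_*$ is non-zero and $\int f_*\le0$.
So $f_*$ is an $\ba$-barrier, and this contradiction proves Lemma~\ref{lma:frac}.\qed

\section{Closing remarks}\label{sec:closing}

Theorem~\ref{thm:matching} becomes false if only bounded barriers are excluded.
Let $k=3$, relabel the types so that they are standard normal variables, and let a triple be an edge when its types have non-negative sum.
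For large $t$, a vertex of type $-t$ has $\tau\le e^{t^2/7}$, since two vertices of type at least $t/2$ complete it to an edge.
So the tail is light.
There is a single class, so every element of $\Gamma$ is constant.
The identity function is a matching barrier, and a perfect matching exists with probability at most $1/2$.

Suppose that this example had a bounded matching barrier~$g$.
Take jointly normal variables $Z_1,Z_2,Z_3$ with standard marginals and sum zero.
For almost every $s>0$ we have $\sum_ig(Z_i+s)\ge0$ almost surely.
Letting $s\to0$ and using convergence in $L^1$, we get $\sum_ig(Z_i)\ge0$.
This sum has non-positive mean, so it vanishes almost surely.
Hence $g(x)+g(y)+g(-x-y)=0$ for almost all $x,y$, and $g''=0$ as a distribution.
Being bounded, $g$ is constant and therefore zero, a contradiction.

Theorem~\ref{thm:matching} also applies to factors, including induced factors, in any random hypergraph sampled from a hypergraphon.
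Indeed, the vertex sets of the copies of a fixed hypergraph $F$ form a random $|V(F)|$-graph of the same kind.
For example, split $[0,1]$ into two halves $X$ and $Y$, and let a triple be an edge when an odd number of its types lie in~$Y$.
This is the extremal construction of~\cite{LM1}.
Its copies of $K_4^3-e$ have types $XXXY$ or $YYYY$.
The $4$-graph that they form has a light tail and no matching barrier, and $|\Gamma|=12$.
So a $(K_4^3-e)$-factor exists with probability tending to $1/3$.

We have not treated cycles whose consecutive edges share two or more vertices.
There, connectivity is a property of sets of vertices, and several components may each span all the types.

\begin{qns}
For which hypergraphons does $H_n$ a.a.s.\ contain a tight Hamilton cycle?
\end{qns}

\end{document}
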